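\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\def\e{\mathrm{e}}
\def\ve{\varepsilon}
\def\me{\mathsf{e}}
\def\mv{\mathsf{v}}
\def\mE{\mathsf{E}}
\def\mV{\mathsf{V}}
\def\ea{\mathfrak{a}}
\def\real{\mathbb{R}}
\def\mcH{\mathcal{H}}
\def\mcE{\mathcal{E}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\F{\mathscr{F}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal growth for quantum graphs with Kirchhoff noise]{On the optimal growth of the nonlinearity\\ for quantum graphs with Kirchhoff noise}
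\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which continuous, one-sided Lipschitz reaction terms $F_\me$ can be added to the heat equation on a compact quantum graph whose Kirchhoff conditions are driven by Gaussian white noise. A mild solution exists if and only if $|F_\me(r)|\,\e^{-\kappa_\mv|r|}|r|^{-1/2}$ is integrable at $\pm\infty$ for every noisy vertex $\mv$ and every edge $\me$ incident to it, where $\kappa_\mv$ is an explicit constant. If this condition fails, there is no solution on any random time interval. If it holds, the solution is global, unique, Markov and Feller. It has continuous paths in the fractional domain space $\mcH_\alpha$ for every $\alpha<\frac14$, and the exponent $\frac14$ is not attained. No assumption on the eigenfunctions is made. Earlier results covered Lipschitz and polynomial nonlinearities.
\end{abstract}

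\maketitle

\section{Introduction}

Let $G$ be a metric graph in the sense of \cite[Chap.~1]{BK13}, with finite vertex set $\mV$ and finite edge set $\mE$, and without loops, multiple edges or isolated vertices. Each edge $\me$ is identified with an interval $[0,\ell_\me]$, so that a function on $G$ is a family $u=(u_\me)_{\me\in\mE}$. We write $\mE_\mv$ for the set of edges incident to $\mv$. For $\me\in\mE_\mv$, the symbols $u_\me(\mv)$ and $u_\me'(\mv)$ stand for the value at $\mv$ and for the derivative at $\mv$ in the direction of the edge.

For a fixed $T>0$ we study the problem
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
\dot u_\me&=(c_\me u_\me')'-p_\me u_\me+F_\me(u_\me) &&\text{in }(0,T]\times(0,\ell_\me),\ \me\in\mE, &&(a)\\
u_\me(t,\mv)&=u_{\tilde\me}(t,\mv), &&t\in(0,T],\ \me,\tilde\me\in\mE_\mv,\ \mv\in\mV, &&(b)\\
\dot\beta_\mv(t)&=\textstyle\sum_{\me\in\mE_\mv}c_\me(\mv)u_\me'(t,\mv), &&t\in(0,T],\ \mv\in\mV, &&(c)\\
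u(0)&=u_0. && &&(d)
\end{aligned}\right.
\end{equation}
Here $\beta=(\beta_\mv)_{\mv\in\mV}$ is a Brownian motion with respect to a complete, right-continuous filtration $(\F_t)$ on $(\Omega,\F,\Prob)$. Its covariance matrix $Q$ is arbitrary, and $\mV_*=\{\mv: Q_{\mv\mv}>0\}$ is the set of noisy vertices. The coefficients are real and satisfy
\[
0<c_0\le c_\me\in H^1(0,\ell_\me),\qquad p_\me\in L^\infty(0,\ell_\me).
\]
The condition $c_\me\in H^1$ is exactly what makes $u\mapsto(c_\me u')'$ map $H^2$ into $L^2$, as the setting of \cite{KS23} requires. The functions $F_\me\colon\real\to\real$ are continuous and one-sided Lipschitz: for some $L\ge0$,
\begin{equation}\label{eq:f}
f_\me(r):=Lr-F_\me(r)\quad\text{is nondecreasing for every }\me\in\mE.
\end{equation}
These assumptions are in force throughout.

Problem \eqref{eq:main} was introduced by Kov\'acs and Sikolya \cite{KS23} as the graph version of the Neumann boundary noise problem of Da Prato and Zabczyk \cite{DPZ93}. For Lipschitz $F_\me$ they obtained a unique mild solution, which is Markov and Feller \cite[Thm.~3.5]{KS23}. Assuming that the vertex values of the normalized eigenfunctions are uniformly bounded, they also proved continuity in $\mcH_\alpha$ for $\alpha<\frac14$, and treated odd-degree polynomials \cite[Thm.~3.8, Cor.~3.9, Rem.~3.11]{KS23}. Fkirine, Kov\'acs and Sikolya \cite{FKS26} removed the eigenfunction assumption for the linear equation with Lipschitz $c_\me$. For the linear equation on an interval, sharp regularity in Bergman spaces is proved in \cite{MRT26}. To our knowledge, neither existence beyond polynomial growth nor any non-existence result was known for \eqref{eq:main}, even on an interval.

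Our main result is that \eqref{eq:main} has a mild solution if and only if
\begin{equation}\label{eq:cond}
\int_1^\infty\big(|F_\me(r)|+|F_\me(-r)|\big)\,\frac{\e^{-\kappa_\mv r}}{\sqrt r}\,dr<\infty\qquad\text{for all }\mv\in\mV_*,\ \me\in\mE_\mv,
\end{equation}
where
\[
\kappa_\mv=\sqrt{\frac{\pi}{Q_{\mv\mv}}}\;\Sigma_\mv,\qquad \Sigma_\mv=\sum_{\me\in\mE_\mv}\sqrt{c_\me(\mv)}.
\]
Moreover, the Markov, Feller and regularity assertions of \cite{KS23} hold for every such $F$. The complete statement is Corollary \ref{cor:main}.

The exponential rate in \eqref{eq:cond} comes from the variance of the stochastic convolution $Z$, which diverges logarithmically at a noisy vertex. The factor $r^{-1/2}$ is a nonlinear effect. Requiring $F(Z)$ to have a finite mean in $L^1$ would lead to the stronger condition without this factor. The drift, however, can cut down the highest peaks of $Z$ at a finite cost in $L^1$, and what remains is governed by a Brownian motion staying below a barrier.

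Several ingredients come from earlier work. The $L^1$ method is that of Brezis--Strauss \cite{BS73} and Gallou\"et--Morel \cite{GM84}, and the proof of necessity is in the spirit of the capacity arguments of Baras--Pierre \cite{BP84}. Exponential thresholds are known for planar elliptic equations with measure data \cite{Va83}, and they appear in the study of the renormalized Liouville dynamics \cite{Ga20}. The factor $r^{-1/2}$ has the same origin as the Seneta--Heyde norming of branching random walks \cite{AS14}. We smooth the running maximum as Matsumoto and Yor do \cite{MY00}. Our barrier estimates are variants of those of Uchiyama \cite{Uc80}, proved by optional stopping and a correlation inequality, compare \cite{DSW18}.

The paper proceeds as follows. Section \ref{sec:det} collects the deterministic tools. In Section \ref{sec:exist} we construct a correction of $Z$ and deduce existence and uniqueness under \eqref{eq:cond}, see Theorem \ref{thm:exist}. In Section \ref{sec:nec} we show that \eqref{eq:cond} is necessary even for local existence, see Theorem \ref{thm:nec}. Section \ref{sec:reg} contains the regularity result, Theorem \ref{thm:reg}, its sharpness, Theorem \ref{thm:sharp}, and an example. The estimates for Brownian motion and an interior estimate are proved in the two appendices.

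\section{The heat equation on the graph}\label{sec:det}

\subsection{The semigroup}

We write $L^q=L^q(G)$, $\mcH=L^2$ with norm $\|\cdot\|$, and $G_T=(0,T)\times G$. The distance of $x\in G$ from $\mV$ is $d(x)$. The constant $C$ may change from line to line.

Let $-A$ be the operator associated with the form $\ea(u,w)=\int_G(cu'w'+puw)\,dx$, whose domain consists of the continuous functions on $G$ that are $H^1$ on each edge. Then $D(A)$ consists of the continuous, edgewise $H^2$ functions with $\sum_{\me\in\mE_\mv}c_\me(\mv)u_\me'(\mv)=0$ for all $\mv$. The operator $A$ is self-adjoint, has compact resolvent, and generates a positive analytic semigroup $S$. This is shown in \cite[Sec.~2, Rem.~3.6]{KS23} for $p\ge0$, and the general case follows by adding a constant to $p$. Comparison with the case $p=0$ gives
\begin{equation}\label{eq:mass}
\e^{-t\|p\|_{L^\infty}}\le S(t)1\le \e^{t\|p\|_{L^\infty}}.
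\end{equation}
Hence $S$ acts on every $L^q$, and it is strongly continuous for $q<\infty$.

Fix $\lambda$ with $\lambda-A\ge1$. For $\alpha\geq 0$ let $\mcH_\alpha=D((\lambda-A)^\alpha)$ and $\|u\|_\alpha=\|(\lambda-A)^\alpha u\|$. Then $\mcH_{1/2}=D(\ea)$, and the one-dimensional Sobolev inequality reads
\begin{equation}\label{eq:agmon}
\|u\|_{L^\infty}^2\le C\|u\|\,\|u\|_{1/2}.
\end{equation}
Let $\Pi_j$, $j\ge0$, be the spectral projection of $\lambda-A$ for the interval $[1,4^j]$, and let $\Delta_j=\Pi_j-\Pi_{j-1}$ with $\Pi_{-1}=0$. By \eqref{eq:agmon},
\begin{equation}\label{eq:bern}
\|\Delta_ju\|_{L^\infty}\le C2^{j/2}\|\Delta_ju\|,
\end{equation}
so $\mcH_\alpha\hookrightarrow C(G)$ for $\alpha>\frac14$. Also by \eqref{eq:agmon}, $S(t)$ maps $\mcH$ into $C(G)$ with norm at most $Ct^{-1/4}$. By duality, for $0<t\le T+1$ and $0\le\alpha\le1$,
\begin{equation}\label{eq:smooth}
\|S(t)u\|_\alpha\le Ct^{-\frac14-\alpha}\|u\|_{L^1},\qquad \|S(t)u\|_{L^\infty}\le Ct^{-\frac12}\|u\|_{L^1},
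\end{equation}
and the same holds for finite measures. We abbreviate $(S*h)(t)=\int_0^tS(t-s)h(s)\,ds$ and $(Sw_0)(t)=S(t)w_0$. The following is a form of Kato's inequality.

\begin{proposition}\label{prop:kato}
Let $w_0\in L^1$, $g,a\in L^1(G_T)$ and $w=Sw_0+S*(g-a)$. Suppose that $a\sgn w=|a|$, where $\sgn0=0$. Then
\begin{gather}
|w|+S*|a|\le S|w_0|+S*|g|,\label{eq:kato}\\
\sup_{t\le T}\|w(t)\|_{L^1}+\|a\|_{L^1(G_T)}\le C\big(\|w_0\|_{L^1}+\|g\|_{L^1(G_T)}\big).\label{eq:katoL1}
\end{gather}
\end{proposition}

\begin{proof}
Let $j(r)=\sqrt{r^2+\ve^2}-\ve$. First take $w=Sw_0+S*h$ with $w_0\in D(A)$ and $h\in C^1([0,T],\mcH)$. Then $j(w(t))\in D(A)$, and
\[
(\partial_t-A)j(w)=j'(w)h-cj''(w)(w')^2+p\,\big(j(w)-wj'(w)\big)\le j'(w)h+\ve|p|.
\]
Hence $j(w)\le Sj(w_0)+S*(j'(w)h+\ve|p|)$. By approximation this holds for all $w_0\in L^1$ and $h\in L^1(G_T)$. Letting $\ve\to0$ gives $|w|\le S|w_0|+S*(h\sgn w)$, and $h=g-a$ yields \eqref{eq:kato}. Integrating over $G$ and using \eqref{eq:mass} gives \eqref{eq:katoL1}.
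\end{proof}

\subsection{The heat kernel near a vertex}

On each edge $\me\in\mE_\mv$ let $y_\mv$ be the distance from $\mv$ divided by $\sqrt{c_\me(\mv)}$. Take a smooth function $0\le\chi\le1$ that equals $1$ on $[0,y_0]$ and $0$ on $[2y_0,\infty)$. Put $\chi_\mv=\chi(y_\mv)$, extended by zero. We choose $y_0\le\frac12$ so small that each $\chi_\mv$ is supported in the halves of the edges adjacent to $\mv$, away from their midpoints. Define
\[
\Gamma_s(y)=s^{-1/2}\e^{-y^2/(4s)},\qquad k^\mv_s=S(s)\delta_\mv,\qquad
\hat k^\mv_s=\frac{\chi_\mv\,\Gamma_s(y_\mv)}{\sqrt\pi\,\Sigma_\mv},\qquad \tilde k^\mv_s=k^\mv_s-\hat k^\mv_s.
\]

\begin{proposition}\label{prop:kernel}
For $0<s\le s+h\le T+1$,
\[
\|\tilde k^\mv_s\|_{1/3}\le Cs^{-1/3},\qquad \|\tilde k^\mv_{s+h}-\tilde k^\mv_s\|_{1/3}\le Ch^{1/12}s^{-5/12}.
\]
In particular, with $\varsigma(x)=\sqrt{\log(\e+1/d(x))}$,
\begin{equation}\label{eq:var}
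\int_0^{T+1}k^\mv_s(x)^2\,ds\le C\varsigma(x)^2.
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $\mv$ of the kernels. We have $\hat k_s\in D(A)$, and $\hat k_s\to\delta_\mv$ weakly as $s\to0$, because $\int_0^\infty\Gamma_s\,dy=\sqrt\pi$. Put $a_s=(\partial_s-A)\hat k_s$. Since $\partial_s\Gamma=\partial_y^2\Gamma$, on $\me\in\mE_\mv$ we have
\[
\sqrt\pi\,\Sigma_\mv\,a_s=-\chi_\mv\big[(c_\me-c_\me(\mv))\,\partial_x^2\Gamma_s+c_\me'\,\partial_x\Gamma_s\big]+\text{terms bounded in }L^1.
\]
Now $|c_\me-c_\me(\mv)|\le Cy_\mv^{1/2}$ and $c_\me'\in L^2$. By scaling, $\|y^{1/2}\partial_y^2\Gamma_s\|_{L^1(0,\infty)}$ and $\|\partial_y\Gamma_s\|_{L^2(0,\infty)}$ are multiples of $s^{-3/4}$. Thus $\|a_s\|_{L^1}\le Cs^{-3/4}$.

Duhamel's formula gives $\tilde k=-S*a$. By \eqref{eq:smooth}, $\|\tilde k_s\|_\alpha\le Cs^{-\alpha}$ for $0\le\alpha<\frac34$. Furthermore,
\[
\tilde k_{s+h}-\tilde k_s=(S(h)-I)\tilde k_s-\int_0^hS(h-u)a_{s+u}\,du.
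\]
In $\mcH_{1/3}$ the first term is bounded by $Ch^{1/12}\|\tilde k_s\|_{5/12}$. The second is bounded by
\[
C\int_0^h(h-u)^{-7/12}s^{-5/12}u^{-1/3}\,du=C'h^{1/12}s^{-5/12}.
\]
Finally, \eqref{eq:var} follows from the formula for $\hat k$ and from $\mcH_{1/3}\hookrightarrow C(G)$.
\end{proof}

\section{Existence and uniqueness under Kirchhoff noise}\label{sec:exist}

\subsection{Mild solutions}

The stochastic convolution is
\[
Z(t)=-\sum_{\mv\in\mV}\int_0^tk^\mv_{t-s}\,d\beta_\mv(s).
\]
This is the process $Z_K$ of \cite{KS23}. Indeed, by Green's formula the Dirichlet operator $D_K$ used there satisfies $\langle D_Ke_\mv,(\lambda-A)\varphi\rangle=-\varphi(\mv)$ for $\varphi\in D(A)$. For $\mv\in\mV_*$ let $B_\mv=-\beta_\mv/\sqrt{Q_{\mv\mv}}$, which is a standard Brownian motion, and let
\[
\zeta_\mv(t,y)=\int_0^t\Gamma_{t-s}(y)\,dB_\mv(s),\qquad y>0.
\]

\begin{proposition}\label{prop:Z}
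The process $Z$ has a version with continuous paths in $\mcH$, and
\begin{equation}\label{eq:Z}
Z(t)=\sum_{\mv\in\mV_*}\kappa_\mv^{-1}\chi_\mv\,\zeta_\mv(t,y_\mv)+R(t),
\end{equation}
where $R$ is adapted, $R(0)=0$, and $R$ has continuous paths in $C(G)$.
\end{proposition}

\begin{proof}
Formula \eqref{eq:Z} holds with $R(t)=-\sum_\mv\int_0^t\tilde k^\mv_{t-s}\,d\beta_\mv(s)$. By Proposition \ref{prop:kernel} and It\^o's isometry, $\E\|R(t+h)-R(t)\|_{1/3}^2\le Ch^{1/6}$. By \eqref{eq:smooth}, $\|k^\mv_{s+h}-k^\mv_s\|\le Ch^{1/8}s^{-3/8}$, so $\E\|Z(t+h)-Z(t)\|^2\le Ch^{1/4}$. Both processes are Gaussian, so Kolmogorov's criterion applies.
\end{proof}

\begin{definition}\label{def:mild}
Let $\rho\le T$ be a stopping time. A \emph{mild solution of \eqref{eq:main} on $[0,\rho)$} is an adapted process $X$ with paths in $C([0,\rho),L^1)$ such that, almost surely, for all $t<\rho$ we have $F(X)\in L^1((0,t)\times G)$ and
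\begin{equation}\label{eq:mild}
X(t)=S(t)u_0+(S*F(X))(t)+Z(t).
\end{equation}
A mild solution is \emph{global} if these properties hold on the closed interval $[0,T]$.
\end{definition}

By \eqref{eq:mass}, the integrability requirement says just that the convolution in \eqref{eq:mild} converges absolutely in $L^1$.

\begin{remark}\label{rem:red}
The eigenfunctions of $A$ span a dense subspace of $C(G)$. Hence \eqref{eq:mild} is equivalent to the equations
\[
d\langle X,\varphi\rangle=\big(\langle X,A\varphi\rangle+\langle F(X),\varphi\rangle\big)\,dt-\sum_\mv\varphi(\mv)\,d\beta_\mv,\qquad X(0)=u_0,
\]
for all eigenfunctions $\varphi$. Replacing $(p,F)$ by $(p-L,-f)$ changes neither these equations, nor the spaces $\mcH_\alpha$, nor condition \eqref{eq:cond}. \emph{In all proofs we therefore assume that $F=-f$ with $f_\me$ nondecreasing.} We put $f_\me^*(r)=\max_{|s|\le r}|f_\me(s)|=\max\{|f_\me(r)|,|f_\me(-r)|\}$ for $r\ge0$.
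\end{remark}

\subsection{A correction of the stochastic convolution}

The main step is to modify $Z$ by a function whose image under $\partial_t-A$ is integrable, in such a way that $f$ of the result is integrable. We do this first on the half-line. To get bounds that are uniform in $t\in[0,T]$, we start the noise at time $-1$.

\begin{proposition}\label{prop:corr}
Let $B$ be a standard Brownian motion on $[-1,T]$ with $B(-1)=0$, and let $\bar\zeta(t,y)=\int_{-1}^t\Gamma_{t-u}(y)\,dB(u)$. There is a random field $Y$ on $[0,T]\times(0,\infty)$, of class $C^1$ in $t$ and smooth in $y$, with the following properties.
\begin{enumerate}
\item For each $t$, almost surely $Y(t,\cdot)\in W^{2,1}(0,1)$ and $\partial_yY(t,0)=0$. Moreover,
\[
\sup_{t\le T}\E\big(\|Y(t)\|_{W^{2,1}(0,1)}+\|\partial_tY(t)\|_{L^1(0,1)}\big)<\infty.
\]
\item If $\Phi\ge0$ is continuous and nondecreasing on $[0,\infty)$ and $\int_1^\infty\Phi(r)\e^{-r}r^{-1/2}dr<\infty$, then
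\[
\sup_{t\le T}\E\int_0^1\Phi\big(|\bar\zeta(t,y)+Y(t,y)|\big)\,dy<\infty.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $t\in[0,T]$ and $-1\le\tau<t$ write $s=t-\tau$ and $\theta=\log\frac{t+1}{s}$, and define
\begin{gather*}
M(\tau,t)=\int_{-1}^\tau\frac{dB(u)}{\sqrt{t-u}},\qquad
j^\pm(\tau,t)=\frac{\e^{\pm M(\tau,t)}}{(t+1)(1+\theta)^2},\\
J^\pm(\tau,t)=\int_{-1}^\tau j^\pm(\tau',t)\,d\tau',\qquad K=\log(1+J^-)-\log(1+J^+).
\end{gather*}
For fixed $t$, the process $b_\theta=M(\tau,t)$ is a standard Brownian motion in $\theta\in[0,\infty)$. Since $d\tau=(t+1)\e^{-\theta}d\theta$, we have $J^\pm=\int_0^\theta\e^{\pm b_u-u}(1+u)^{-2}du$. Thus $M+K$ is the process $\eta_\theta$ of Proposition \ref{prop:A2}.

The function $\nu_y(s)=\partial_s\e^{-y^2/(4s)}$ is a probability density in $s\in(0,\infty)$, and
\begin{equation}\label{eq:nu}
\int_0^\infty\nu_y(s)\,dy=\frac{\sqrt\pi}{2\sqrt s}.
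\end{equation}
We set
\begin{equation}\label{eq:Y}
Y(t,y)=\int_{-1}^t\nu_y(t-\tau)K(\tau,t)\,d\tau=\int_{-1}^t\e^{-\frac{y^2}{4(t-\tau)}}\,\partial_\tau K(\tau,t)\,d\tau.
\end{equation}
Integration by parts expresses $M$ through Lebesgue integrals of $B$. It shows that $M$ and $\partial_tM$ are continuous, with $|M|\le C(\omega)s^{-1/2}$ and $|\partial_tM|\le C(\omega)s^{-3/2}$. For $y>0$ the factor $\e^{-y^2/(4s)}$ therefore justifies all differentiations and integrations by parts used here.

(1) Let $j=j^++j^-$ and $\mathcal I(t)=\int_{-1}^ts^{-1/2}j\,d\tau$. Since $\E\e^{\pm M}=\e^{\theta/2}$,
\[
\E\,\mathcal I(t)=\frac{2}{\sqrt{t+1}}\int_0^\infty\frac{d\theta}{(1+\theta)^2}\le2.
\]
We have $|\partial_\tau K|\le j$. The second formula in \eqref{eq:Y} then gives
\[
\sup_y|Y|+\sup_y|\partial_yY|+\int_0^\infty|\partial_y^2Y|\,dy\le C\,\mathcal I(t).
\]
By dominated convergence, $\partial_yY(t,0+)=0$ whenever $\mathcal I(t)<\infty$.

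Next we estimate $\partial_tY$. The centered Gaussian variable $\partial_tM$ has variance at most $1/(8s^2)$, and its covariance with $M$ has modulus at most $1/(2s)$. The Cameron--Martin formula gives $\E(\e^{\pm M}|\partial_tM|)\le s^{-1}\E\e^{\pm M}$. As $|\partial_t\log j^\pm|\le|\partial_tM|+3/s$, it follows that $\E|\partial_tj^\pm|\le4s^{-1}\E j^\pm$. Moreover,
\[
\partial_tY=\int_{-1}^t\nu_y(t-\tau)(\partial_\tau K+\partial_tK)\,d\tau,\qquad
|\partial_tK|\le\int_{-1}^\tau\big(|\partial_tj^+|+|\partial_tj^-|\big)\,d\tau'.
\]
By \eqref{eq:nu} and Fubini's theorem,
\[
\E\int_0^\infty|\partial_tY|\,dy\le C\int_{-1}^t\Big(s^{-1/2}\E j+s^{1/2}\E\big(|\partial_tj^+|+|\partial_tj^-|\big)\Big)d\tau\le C\,\E\,\mathcal I(t).
\]

(2) Integration by parts gives $\bar\zeta(t,y)=\int_{-1}^t\nu_y(t-\tau)M(\tau,t)\,d\tau$. Hence $\bar\zeta+Y$ is the average of $M+K$, extended by zero to $\tau<-1$, with respect to the density $\nu_y$. The function $\hat\Phi(r)=\int_0^{r+1}\Phi(u)\,du$ is convex and nondecreasing, and $\hat\Phi\ge\Phi$. Jensen's inequality, \eqref{eq:nu} and Proposition \ref{prop:A2} give
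\begin{align*}
\E\int_0^1\Phi(|\bar\zeta+Y|)\,dy&\le\hat\Phi(0)+C\int_0^\infty\e^{-\theta/2}\,\E\hat\Phi(|\eta_\theta|)\,d\theta\\
&\le C\hat\Phi(0)+C\int_0^\infty\Phi(r+1)\,\e^{-r}(1+r)^{-1/2}\,dr<\infty.\qedhere
\end{align*}
\end{proof}

We now enlarge the probability space and extend $\beta$ to $[-1,T]$ by independent Brownian increments with covariance $Q$. A bar indicates that stochastic integrals start at $-1$. Thus $\bar Z(t)=S(t)\bar Z(0)+Z(t)$, and \eqref{eq:Z} holds for $\bar Z$, $\bar\zeta_\mv$ and a continuous process $\bar R$.

\begin{proposition}\label{prop:xi}
Assume \eqref{eq:cond}. There are processes $g$ and $\xi=\xi^0+\bar R$ such that $\xi=S\xi(0)+S*g+Z$ and, for every $k\ge0$,
\begin{equation}\label{eq:xi}
\sup_{t\le T}\E\Big(\|g(t)\|_{L^1}+\big\|f^*(|\xi^0(t)|+k)\big\|_{L^1}\Big)<\infty,\qquad
\sup_{t\le T}\E|\xi(t,x)|\le C\varsigma(x).
\end{equation}
In particular, almost surely $\xi(0)\in L^1$, $g\in L^1(G_T)$ and $f^*(|\xi|+k)\in L^1(G_T)$ for all $k$.
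\end{proposition}

\begin{proof}
Let $Y_\mv$ be the field of Proposition \ref{prop:corr} for $B_\mv-B_\mv(-1)$. Put
\[
w=\sum_{\mv\in\mV_*}\kappa_\mv^{-1}\chi_\mv Y_\mv(t,y_\mv),\qquad g=\partial_tw-(cw')'+pw,\qquad \xi=\bar Z+w.
\]
Part (1) gives the bound on $g$, and also $\sup_t\E\|w(t)\|_{L^\infty}<\infty$. Together with \eqref{eq:var}, this gives the bound on $\E|\xi(t,x)|$. Almost surely $w\in W^{1,1}(0,T;L^1)$, and for almost every $t$ the function $w(t)$ is continuous on $G$, edgewise in $W^{2,1}$, and has vanishing derivatives at the vertices. Testing with eigenfunctions shows that $w=Sw(0)+S*g$.

Finally, $\xi^0=\xi-\bar R=\sum_\mv\kappa_\mv^{-1}\chi_\mv(\bar\zeta_\mv+Y_\mv)$, and the terms have disjoint supports. Apply part (2) with $\Phi(r)=f_\me^*(k+r/\kappa_\mv)$, which is allowed by \eqref{eq:cond}. The last assertion follows because $\bar R$ is almost surely bounded.
\end{proof}

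\subsection{Construction of the solution}

Let $f_{n,\me}$ be obtained from $r\mapsto f_\me(\max\{-n,\min\{r,n\}\})$ by convolution with a smooth probability density supported in $[-\frac1n,\frac1n]$. These functions are smooth, bounded, Lipschitz and nondecreasing. They converge locally uniformly to $f_\me$, and $|f_n(r)|\le f^*(|r|+1)$. Banach's fixed point theorem gives, path by path, a unique adapted solution $X_n=X_n(\cdot,u_0)\in C([0,T],\mcH)$ of
\[
X_n=Su_0-S*f_n(X_n)+Z.
\]

\begin{theorem}\label{thm:exist}
Assume \eqref{eq:cond}. For every $u_0\in\mcH$, problem \eqref{eq:main} has a global mild solution $X=X(\cdot,u_0)$, and every mild solution on an interval $[0,\rho)$ coincides with it there. Outside a null set independent of $u_0$, we have $X_n\to X$ in $C([0,T],L^1)$ and
\begin{equation}\label{eq:contr}
|X(t,u_0)-X(t,\tilde u_0)|\le \e^{Lt}S(t)|u_0-\tilde u_0|.
\end{equation}
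\end{theorem}

\begin{proof}
By Remark \ref{rem:red} we have $L=0$. Apply \eqref{eq:kato} to the difference of two solutions $X,\tilde X$, with $a=f(X)-f(\tilde X)$ and $g=0$. This gives uniqueness and \eqref{eq:contr}. The same argument gives \eqref{eq:contr} for $X_n$.

For existence, fix a path for which the last assertion of Proposition \ref{prop:xi} holds, and put $a_n(w)=f_n(\xi+w)-f_n(\xi)$. For $(w_0,h)\in L^1\times L^1(G_T)$, let $w_n$ be the solution of
\begin{equation}\label{eq:aux}
w_n=Sw_0+S*\big(h-a_n(w_n)\big).
\end{equation}
By \eqref{eq:katoL1}, the maps $\mathcal T_n\colon(w_0,h)\mapsto(w_n,a_n(w_n))$ are Lipschitz from $L^1\times L^1(G_T)$ to $C([0,T],L^1)\times L^1(G_T)$, with a constant independent of $n$.

Suppose that $w_0$ and $h$ are bounded. Then \eqref{eq:kato} gives $|w_n|\le k$ for some $k$ independent of $n$. By dominated convergence,
\[
\ve_n:=\sup_{|r|\le k}|(f_n-f)(\xi+r)|\to0\quad\text{in }L^1(G_T).
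\]
Apply \eqref{eq:katoL1} to $w_n-w_m$, with absorption term $a_n(w_n)-a_n(w_m)$ and forcing term $a_m(w_m)-a_n(w_m)$. The latter has modulus at most $2(\ve_n+\ve_m)$. Hence $\mathcal T_n(w_0,h)$ is a Cauchy sequence. By density and the uniform Lipschitz bound, $\mathcal T_n(w_0,h_n)$ converges for all $w_0\in L^1$ and all convergent sequences $h_n$ in $L^1(G_T)$.

Now $X_n-\xi$ solves \eqref{eq:aux} with $w_0=u_0-\xi(0)$ and $h_n=-g-f_n(\xi)$, and $f_n(\xi)\to f(\xi)$ in $L^1(G_T)$. Therefore $X_n$ converges in $C([0,T],L^1)$ to some $X$, and $f_n(X_n)$ converges in $L^1(G_T)$. Passing to an almost everywhere convergent subsequence identifies the second limit as $f(X)$. So $X$ satisfies \eqref{eq:mild}. The $X_n$ are adapted and do not depend on the auxiliary increments on $[-1,0]$. Hence $X$ is an adapted process on the original probability space.
\end{proof}

For later use we record that \eqref{eq:kato}, applied to $X_n(\cdot,0)-\xi$, gives
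\begin{equation}\label{eq:apriori}
|X_n(\cdot,0)|\le|\xi|+S|\xi(0)|+S*\big(|g|+f^*(|\xi|+1)\big).
\end{equation}

\section{Necessity of the growth condition}\label{sec:nec}

We now show that no adapted, integrable drift can improve the tail of $Z$ by more than the factor $r^{-1/2}$.

\begin{theorem}\label{thm:nec}
Suppose that, for some $u_0\in\mcH$, problem \eqref{eq:main} has a mild solution on $[0,\rho_0)$, where $\Prob(\rho_0>0)>0$. Then \eqref{eq:cond} holds.
\end{theorem}

\begin{proof}
Let $X$ be the solution. Let $\rho$ be the minimum of $\rho_0$ and the first time at which $\int_0^t\|f(X)\|_{L^1}ds$ or $\|R(t)\|_{L^\infty}$ reaches $1$. Then $\E\rho>0$. The progressively measurable process $h=-f(X)\one_{[0,\rho)}$ satisfies $\|h\|_{L^1(G_T)}\le1$.

Fix $\mv\in\mV_*$ and $\me\in\mE_\mv$, and write $\kappa,B,\zeta,y$ for $\kappa_\mv,B_\mv,\zeta_\mv,y_\mv$. We claim that, for all large $r$,
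\begin{equation}\label{eq:tail}
\E\,\big|\{(t,x)\in(0,\rho)\times\me:\ X(t,x)\ge r\}\big|\ge C^{-1}\e^{-\kappa r}r^{-1/2}.
\end{equation}

\emph{Step 1: a measure carried by high values of $\zeta$.} Let $0<\delta<\min\{T,y_0^2\}$, to be chosen in Step 2. For $t\in[\delta,T]$ write
\[
\zeta(t,y)=\zeta(t,y)^{\rm old}+\int_{t-\delta}^t\Gamma_{t-u}(y)\,dB(u).
\]
The first term is $\F_{t-\delta}$-measurable and has variance at most $\log(T/\delta)$. For $\tau\in[t-\delta,t]$ we have $\int_{t-\delta}^\tau\Gamma_{t-u}(y)\,dB(u)=b_{\theta(\tau)}$, where $b=b^{t,y}$ is a standard Brownian motion in the time-changed filtration and
\begin{equation}\label{eq:clock}
\theta(\tau)=\int_{t-\tau}^\delta s^{-1}\e^{-y^2/(2s)}\,ds\le\log\frac{\delta}{t-\tau}.
\end{equation}
The total time $V(y)=\theta(t)$ satisfies $V'(y)=-2y^{-1}\e^{-y^2/(2\delta)}$, and $V(y)=\log(\delta/y^2)+O(1)$ for $y\le\sqrt\delta$. In this range $|dy|$ and $\sqrt\delta\,\e^{-V/2}|dV|$ are therefore comparable, with absolute constants.

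Let $r$ be large, and let $\Lambda$ be the constant of Proposition \ref{prop:A3}. Let $\mcE(t,y)$ be the event \eqref{eq:event} for $b^{t,y}$ and $V=V(y)$. It is independent of $\F_{t-\delta}$, and $\zeta-\zeta^{\rm old}\ge r$ on it. Define
\[
\mathcal Y_r=\{y:\ 2\Lambda\sqrt r\le V(y)-r\le3\Lambda\sqrt r\},\qquad
m(t)=\sqrt{r/\delta}\;\e^{r}\int_{\mathcal Y_r}\one_{\mcE(t,y)}\,dy.
\]
For large $r$ we have $\mathcal Y_r\subset(0,\sqrt\delta)$. Integrate the two estimates of Proposition \ref{prop:A3} over $\mathcal Y_r$. Using \eqref{eq:clock}, and the fact that $\e^{\theta/2}(1+\theta)^{-2}$ is increasing up to a constant factor, we obtain
\begin{gather}
c_1\le\E m(t)=\E(m(t)\mid\F_{t-\delta})\le C_1,\label{eq:m1}\\
\E(m(t)\mid\F_\tau)\le C_1\sqrt{\frac{\delta}{t-\tau}}\,\Big(1+\log\frac{\delta}{t-\tau}\Big)^{-2},\qquad t-\delta\le\tau<t,\label{eq:m2}
\end{gather}
with absolute constants $c_1,C_1>0$. On $\Omega\times[\delta,T]\times\mathcal Y_r$ consider the measure
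\[
d\mu=\sqrt{r/\delta}\;\e^{r}\,\one_{\mcE(t,y)}\,d\Prob\,dt\,dy.
\]

\emph{Step 2: the mass before time $\rho$.} Apply optional sampling to a right-continuous version of the martingale in \eqref{eq:m2}. This gives
\[
\mu(t-\delta<\rho\le t)\le C_1\E\int_\rho^{\rho+\delta}\sqrt{\frac{\delta}{t-\rho}}\,dt=2C_1\delta.
\]
By \eqref{eq:m1}, $\mu(t-\delta<\rho)\ge c_1(\E\rho-\delta)$. We can thus fix $\delta$, independently of $r$, so that
\begin{equation}\label{eq:mass1}
\mu(t<\rho)\ge\tfrac12c_1\E\rho.
\end{equation}

\emph{Step 3: the remaining terms.} By \eqref{eq:smooth}, $|(S*h)(t,x)|\le CU(t)$, where
\[
U(t)=\int_0^t(t-\tau)^{-1/2}\|h(\tau)\|_{L^1}\,d\tau.
\]
Since $h$ is adapted, \eqref{eq:m1} and \eqref{eq:m2} give
\begin{align*}
\int U\,d\mu&=\E\int_0^T\|h(\tau)\|_{L^1}\int_{\tau\vee\delta}^T\frac{\E(m(t)\mid\F_\tau)}{\sqrt{t-\tau}}\,dt\,d\tau\\
&\le C_1\Big(\int_0^\delta\frac{\sqrt\delta\,ds}{s\,(1+\log(\delta/s))^2}+2\sqrt T\Big)=C_1\big(\sqrt\delta+2\sqrt T\big).
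\end{align*}
By independence, $\int|\zeta^{\rm old}|^2d\mu\le C_1T\log(T/\delta)$. Furthermore $\|S(t)u_0\|_{L^\infty}$ is bounded for $t\in[\delta,T]$, and $|R|\le1$ before time $\rho$. None of these bounds depends on $r$.

For $t<\rho$ and $y\le y_0$ on $\me$, we have by \eqref{eq:Z} and \eqref{eq:mild}
\[
\kappa X=(\zeta-\zeta^{\rm old})+\zeta^{\rm old}+\kappa\,(R+Su_0+S*h).
\]
By \eqref{eq:mass1} and Markov's inequality, there is a constant $k$, independent of $r$, such that
\[
\mu(t<\rho,\ \kappa X\ge r-k)\ge\tfrac14c_1\E\rho.
\]
The density of $\mu$ is at most $\sqrt{r/\delta}\,\e^r$, so \eqref{eq:tail} follows.

\emph{Step 4: conclusion.} The function $\Phi=\max\{f_\me,0\}$ is continuous and nondecreasing. By \eqref{eq:tail}, for a large $r_1$,
\[
1\ge\E\int_0^\rho\!\!\int_\me\Phi(X)\,dx\,dt\ge C^{-1}\int_{r_1}^\infty\e^{-\kappa r}r^{-1/2}\,d\Phi(r).
\]
Since $\int_r^\infty\e^{-\kappa u}u^{-1/2}du\le\kappa^{-1}\e^{-\kappa r}r^{-1/2}$, Fubini's theorem gives $\int_1^\infty\Phi(u)\e^{-\kappa u}u^{-1/2}du<\infty$. As $f_\me$ is bounded below on $[0,\infty)$, this is the part of \eqref{eq:cond} concerning $F_\me(r)$. The same argument with $-B$ and $-X$ gives the part concerning $F_\me(-r)$.
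\end{proof}

\section{Regularity of the solution}\label{sec:reg}

The estimates of Section \ref{sec:exist} control first moments only. Higher moments follow from Gaussian concentration, which we use in the following form, see \cite[Sec.~4.5]{Bo98}. Let $\Xi$ be a measurable function on Wiener space. Suppose that for every $h\in L^2(0,T;\real^{\mV})$, the shift of the path by $\int_0^\cdot h$ changes $\Xi$ by at most $\sigma\|h\|_{L^2}$ almost surely. Then $\|\Xi-\E\Xi\|_{L^q(\Omega)}\le C_q\sigma$ for all $q<\infty$.

\begin{proposition}\label{prop:mom}
Assume \eqref{eq:cond}. Then $\sup_n\E\|X_n(\cdot,0)\|_{L^q(G_T)}^q<\infty$ for every $1\le q<\infty$.
\end{proposition}

\begin{proof}
We may realize $\beta$ as $Q^{1/2}$ times the coordinate process on Wiener space. Fix $t$ and $x\notin\mV$, and let $\Xi=X_n(t,0)(x)$. A shift by $\int_0^\cdot h$ adds to $Z$ the function
\[
Z^h(t)=-\sum_\mv\int_0^tk^\mv_{t-s}\,(Q^{1/2}h(s))_\mv\,ds.
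\]
It adds to $X_n$ a function $w$ satisfying $w=Z^h-S*(aw)$, where $a\ge0$ is a bounded difference quotient of $f_n$. In this linear equation replace $Z^h$ by $S(\ve)Z^h$, apply \eqref{eq:kato}, and let $\ve\to0$. Together with \eqref{eq:var}, this yields
\[
|w(t,x)|\le C\sum_\mv\int_0^tk^\mv_{t-s}(x)|h(s)|\,ds\le C\varsigma(x)\|h\|_{L^2}.
\]
This holds first for almost every $x$, and then for all $x\notin\mV$ by continuity. Hence $\|\Xi-\E\Xi\|_{L^q(\Omega)}\le C\varsigma(x)$.

To bound the mean, choose $k$ so that $\Omega_0=\{\sup|\bar R|\le k\}$ has probability at least $\frac12$. By \eqref{eq:apriori}, \eqref{eq:xi} and \eqref{eq:smooth}, for almost every $x$,
\[
\E(\one_{\Omega_0}|\Xi|)\le C\big(\varsigma+S(t)\varsigma\big)(x)+C\int_0^t(t-s)^{-1/2}ds.
\]
Also $|\E\Xi|\le2\E(\one_{\Omega_0}|\Xi|)+2\E|\Xi-\E\Xi|$. Since $\varsigma\ge1$, we get $\|\Xi\|_{L^q(\Omega)}\le C(\varsigma+S(t)\varsigma)(x)$, uniformly in $n$ and $t$. The claim follows because $\varsigma\in L^q$.
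\end{proof}

\begin{theorem}\label{thm:reg}
Assume \eqref{eq:cond}, and let $0\le\alpha<\frac14$ and $u_0\in\mcH_\alpha$. Then the mild solution has continuous paths in $\mcH_\alpha$, and for every $1\le q<\infty$,
\[
\E\sup_{t\le T}\|X(t,u_0)\|_\alpha^q\le C(1+\|u_0\|_\alpha^q).
\]
The solution is a Markov and Feller process in $\mcH$.
\end{theorem}

\begin{proof}
Let first $\alpha>0$. We may take $q$ so large that $\vartheta:=\frac12-\frac3q>2\alpha$. Put $N_n=1+\|X_n(\cdot,0)\|_{L^q(G_T)}$ and $N=\liminf_nN_n$. By Proposition \ref{prop:mom} and Fatou's lemma, $\E N^q<\infty$.

Let $\phi\in D(\ea)$ and $u=X_n(\cdot,\phi)$. By \eqref{eq:contr} for $X_n$, we have $|u|\le|X_n(\cdot,0)|+C\|\phi\|_{L^\infty}$. Cover the open edges by intervals $I$ whose length $l$ is comparable to $d(x)$ on the concentric triple $3I$. We arrange that the triples have bounded overlap, and that boundedly many $I$ have length in any given dyadic range. Proposition \ref{prop:B} and H\"older's inequality give, for all $t\le T$,
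\[
\int_I\big(u^2+l^2(u')^2\big)(t)\,dx\le C\Big(l\|\phi\|_{L^\infty}^2+l^2\int_{3I}(\phi')^2dx+l^{2\vartheta}N_n^2\Big).
\]
Fix $j\ge0$. Sum this estimate over the intervals meeting $\{d<2^{1-j}\}$. Then divide it by $l^2$ and sum over the intervals meeting $\{d>2^{-j}\}$. Finally, sum it over all intervals. As $0<\vartheta<\frac12$, the sums are geometric, and we obtain
\begin{align*}
\|u(t)\|_{L^2(d<2^{1-j})}+2^{-j}\|u'(t)\|_{L^2(d>2^{-j})}+2^{-j}\|u(t)\|&\le CE_j,\\
\text{where}\quad E_j:=2^{-j}\|\phi\|_{1/2}+2^{-j/2}\|\phi\|_{L^\infty}&+2^{-j\vartheta}N_n.
\end{align*}
With $\psi=\min\{1,(2^jd-1)^+\}$ we have $\psi u(t)\in D(\ea)$, and hence
\[
\|(I-\Pi_j)u(t)\|\le\|(1-\psi)u(t)\|+2^{-j}\|\psi u(t)\|_{1/2}\le CE_j.
\]

Now choose $\phi=\Pi_ju_0$. Then $\|X_n(t,u_0)-u(t)\|\le C\|u_0-\phi\|$ by \eqref{eq:contr}. We estimate $\phi$ by \eqref{eq:bern} and let $n\to\infty$, noting that $\Delta_{j+1}$ is bounded from $L^1$ to $\mcH$. This gives
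\[
\sup_{t\le T}\|\Delta_{j+1}X(t)\|\le C\Big(\sum_{i>j}\|\Delta_iu_0\|+\sum_{i\le j}2^{(i-j)/2}\|\Delta_iu_0\|+2^{-j\vartheta}N\Big).
\]
The choice $\phi=0$ gives in the same way $\sup_t\|\Delta_0X(t)\|\le C(\|u_0\|+N)$. Since $0<2\alpha<\vartheta<\frac12$, Young's inequality for sequences yields
\[
\sum_{j\ge0}2^{4\alpha j}\sup_{t\le T}\|\Delta_jX(t)\|^2\le C\big(\|u_0\|_\alpha^2+N^2\big).
\]
Each $\Delta_jX$ is continuous in $t$, so $\sum_j\Delta_jX$ converges in $C([0,T],\mcH_\alpha)$. This proves the assertions for $\alpha>0$. The case $\alpha=0$ follows from \eqref{eq:contr} and the density of $\mcH_\alpha$ in $\mcH$.

Inequality \eqref{eq:contr} also gives the Feller property. By Theorem \ref{thm:exist}, $X(t,u_0)$ is a measurable function of $u_0$ and $\beta|_{[0,t]}$, defined outside a null set that does not depend on $u_0$. By pathwise uniqueness, $X(s+\cdot,u_0)$ is this function evaluated at $X(s,u_0)$ and $\beta(s+\cdot)-\beta(s)$. The latter is independent of $\F_s$, which proves the Markov property.
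\end{proof}

\begin{theorem}\label{thm:sharp}
If $Q\ne0$, then every global mild solution almost surely satisfies $X(t)\notin\mcH_{1/4}$ for almost all $t\in(0,T)$.
\end{theorem}

\begin{proof}
By \eqref{eq:smooth}, $S*f(X)\in L^1(0,T;\mcH_{1/4})$, and $S(t)u_0\in\mcH_{1/4}$ for $t>0$. By Fubini's theorem it suffices to show that $Z(t)\notin\mcH_{1/4}$ almost surely for each $t>0$.

Let $(a_\mv)$ be a nonzero column of $Q^{1/2}$ and put $z_s=\sum_\mv a_\mv k_s^\mv$. By Proposition \ref{prop:kernel}, $\|z_s\|_{L^\infty}\ge C^{-1}s^{-1/2}$ for small $s$. Since $z_{2s}=S(s)z_s$, estimates \eqref{eq:agmon} and \eqref{eq:smooth} give
\[
C^{-1}s^{-1}\le\|z_{2s}\|\,\|z_{2s}\|_{1/2}\le Cs^{-1/2}\|z_s\|_{1/4}.
\]
Thus $\E\|Z(t)\|_{1/4}^2\ge\int_0^t\|z_s\|_{1/4}^2ds=\infty$. By the Gaussian zero-one law and Fernique's theorem \cite[Chap.~2]{Bo98}, a Gaussian vector that lies in $\mcH_{1/4}$ with positive probability has a finite second moment there. Hence $\Prob(Z(t)\in\mcH_{1/4})=0$.
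\end{proof}

Theorems \ref{thm:exist}, \ref{thm:nec}, \ref{thm:reg} and \ref{thm:sharp} combine into the main result.

\begin{corollary}\label{cor:main}
For continuous $F_\me$ satisfying \eqref{eq:f}, the following are equivalent.
\begin{enumerate}
\item Condition \eqref{eq:cond} holds.
\item For every $u_0\in\mcH$, problem \eqref{eq:main} has a global mild solution.
\item For some $u_0\in\mcH$, there is a mild solution on an interval $[0,\rho)$ with $\Prob(\rho>0)>0$.
\end{enumerate}
In this case the solution is unique, Markov and Feller. If $u_0\in\mcH_\alpha$ with $0\le\alpha<\frac14$, it belongs to $L^q(\Omega;C([0,T],\mcH_\alpha))$ for all $q<\infty$. If $Q\neq0$, this fails for $\alpha=\frac14$, whatever the initial value.
\end{corollary}

\begin{example}
Lipschitz functions and odd-degree polynomials with negative leading coefficient satisfy \eqref{eq:f} and \eqref{eq:cond}. Corollary \ref{cor:main} thus contains Theorems 3.5 and 3.8, Corollary 3.9 and Remark 3.11 of \cite{KS23}, without the eigenfunction assumption. Now let $c_\me\equiv1$, let $Q$ be the identity, and take on every edge
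\[
F_\me(r)=-\frac{\sinh(\gamma r)}{(1+r^2)^{\sigma/2}},\qquad\gamma>0,\ \sigma\in\real.
\]
Let $d_{\min}$ be the smallest vertex degree. Then \eqref{eq:main} is solvable precisely when $\gamma<\sqrt\pi\,d_{\min}$, or $\gamma=\sqrt\pi\,d_{\min}$ and $\sigma>\frac12$. For an interval with Neumann boundary noise the critical rate is $\sqrt\pi$.
\end{example}

\begin{remark}
Theorem \ref{thm:nec} concerns solutions whose drift is integrable. We make no claim about renormalized limits of approximations when \eqref{eq:cond} fails. Noise in the continuity conditions, considered in \cite[Sec.~4]{KS23}, is not treated here.
\end{remark}

\appendix

\section{Barrier estimates for Brownian motion}

Here $b$ is a standard Brownian motion under $\Prob$, realized on path space with its natural filtration $(\mathscr B_\theta)$. We denote by $\tilde\Prob$ the law under which $\tilde b_\theta=b_\theta-\theta$ is a standard Brownian motion. Thus $d\tilde\Prob=\e^{b_\theta-\theta/2}d\Prob$ on $\mathscr B_\theta$.

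\begin{proposition}\label{prop:A1}
For all $n>0$,
\[
\E\Big(1+\int_0^n\frac{\e^{b_\theta}}{(1+\theta)^2}\,d\theta\Big)^{-1}\le Cn^{-1/2}.
\]
\end{proposition}

\begin{proof}
Let $\gamma(\theta)=2\log(1+\theta)$, $K_\theta=\log(1+\int_0^\theta\e^{b_u-\gamma(u)}du)$ and $D=K+\gamma-b$, so that $dK=\e^{-D}d\theta$. The function $H(x)=2+\log(1+\e^x)$ satisfies $H\ge2$, $0\le H'\le1$ and $H''\le\e^{-x}$. By It\^o's formula, the drift of $\e^{-K}H(D)$ is
\[
\e^{-K}\Big(\e^{-D}\big(H'(D)-H(D)\big)+\tfrac12H''(D)+\gamma'H'(D)\Big)\le\gamma'\e^{-K}.
\]
Since $H(D_n)\ge b_n^-$, we get $\E(\e^{-K_n}b_n^-)\le3+\int_0^n\gamma'(\theta)\,\E\e^{-K_\theta}d\theta$.

The Brownian bridge representation shows that $\E(\e^{-K_n}\mid b_n)$ is a nonincreasing function of $b_n$. So is $b_n^-$, and Chebyshev's correlation inequality gives $\E(\e^{-K_n}b_n^-)\ge\sqrt{n/(2\pi)}\,\E\e^{-K_n}$. Thus $a(n)=\sqrt n\,\E\e^{-K_n}$ satisfies
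\[
a(n)\le\sqrt{2\pi}\Big(3+\int_0^n\gamma'(\theta)\theta^{-1/2}a(\theta)\,d\theta\Big).
\]
As $\int_0^\infty\gamma'(\theta)\theta^{-1/2}d\theta<\infty$, Gronwall's lemma shows that $a$ is bounded.
\end{proof}

\begin{proposition}\label{prop:A2}
Let $J^\pm_\theta=\int_0^\theta\e^{\pm b_u-u}(1+u)^{-2}du$ and $\eta=b-\log(1+J^+)+\log(1+J^-)$. Then
\[
\int_0^\infty\e^{-\theta/2}\,\Prob(|\eta_\theta|>r)\,d\theta\le C\e^{-r}(1+r)^{-1/2},\qquad r\ge0.
\]
\end{proposition}

\begin{proof}
Replacing $b$ by $-b$ turns $\eta$ into $-\eta$, so it suffices to treat the event $\eta_\theta>r$, for $r\ge1$. Let $\sigma$ be the first time at which $\eta=r$, and let $n=r/2$. The integral is at most $2\E\e^{-\sigma/2}$, and
\begin{align*}
\E\e^{-\sigma/2}=\tilde\E\big(\e^{-b_\sigma};\sigma<\infty\big)
&=\e^{-r}\,\tilde\E\Big(\frac{1+J^-_\sigma}{1+J^+_\sigma};\sigma<\infty\Big)\\
&\le\e^{-r}\Big(\tilde\E\,\frac{1+J^-_\infty}{1+J^+_n}+\tilde\E\big(1+J^-_\infty;\sigma<n\big)\Big).
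\end{align*}
In terms of $\tilde b$ we have $J_n^+=\int_0^n\e^{\tilde b_u}(1+u)^{-2}du$ and $J^-_\infty\le\int_0^\infty\e^{-\tilde b_u-2u}du$. Minkowski's inequality gives $\tilde\E(J^-_\infty)^2\le1$.

If $\sigma<n$, then $\max_{[0,n]}\tilde b\ge r/4$ or $\log(1+J^-_\infty)\ge r/4$. Hence $\tilde\Prob(\sigma<n)\le C\e^{-r/16}$, and by the Cauchy--Schwarz inequality the second term in the bracket is at most $C\e^{-r/32}$.

For the first term, note that weighting by $\e^{-\tilde b_u-u/2}$ shifts $\tilde b$ by $-\min\{\cdot,u\}\ge-u$. Therefore
\[
\tilde\E\,\frac{\e^{-\tilde b_u}}{1+J_n^+}\le\e^{3u/2}\,\tilde\E\,\frac1{1+J_n^+}.
\]
Integrating against $\e^{-2u}du$ shows that the first term is at most $3\,\tilde\E(1+J_n^+)^{-1}$. By Proposition \ref{prop:A1}, this is at most $Cr^{-1/2}$.
\end{proof}

\begin{proposition}\label{prop:A3}
There are absolute constants $x_0,\Lambda,r_0,C>0$ with the following property. Let $r\ge r_0$ and $2\Lambda\sqrt r\le V-r\le3\Lambda\sqrt r$, and put
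\begin{equation}\label{eq:event}
\mcE=\big\{b_\theta<\theta+x_0-3\log(1+\theta)\ \text{for all }\theta\le V,\quad r\le b_V\le r+1\big\}.
\end{equation}
Then
\[
\Prob(\mcE)\ge C^{-1}\,\frac{\e^{V/2-r}}{r},\qquad
\Prob(\mcE\mid\mathscr B_\theta)\le C\,\frac{\e^{V/2-r}}{r}\,\frac{\e^{\theta/2}}{(1+\theta)^2}\quad(0\le\theta\le V).
\]
\end{proposition}

\begin{proof}
Let $\gamma(\theta)=3\log(1+\theta)$, and let $\sigma$ be the first time at which $\tilde b=x_0-\gamma$. Then $\mcE=\{\sigma>V,\ r-V\le\tilde b_V\le r-V+1\}$.

\emph{Lower bound.} By the reflection principle, $\tilde\Prob(\sigma>\theta)\le\min\{1,x_0\theta^{-1/2}\}$. So for $x_0=100$,
\[
\tilde\E\gamma(\sigma\wedge V)=\int_0^V\gamma'(\theta)\,\tilde\Prob(\sigma>\theta)\,d\theta\le3\log(1+x_0^2)+6\le\frac{x_0}2.
\]
Optional stopping of $\tilde b$ at $\sigma\wedge V$ gives
\[
\tilde\E\big((x_0-\tilde b_V)^+;\sigma>V\big)\ge\tilde\E\big(x_0-\gamma(V)-\tilde b_V;\sigma>V\big)=x_0-\tilde\E\gamma(\sigma\wedge V)\ge\frac{x_0}2.
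\]
Let $P(z)=\tilde\Prob(\sigma>V\mid\tilde b_V=-z)$, defined by the Brownian bridge. This function is nondecreasing. For $z>-x_0$, comparison with the constant barrier $x_0$ gives
\[
P(z)\le1-\e^{-2x_0(x_0+z)/V}\le\frac{2x_0(x_0+z)}V.
\]
Split the last expectation according to whether $-\tilde b_V\le\Lambda\sqrt V$. For $V\ge x_0^2$ and a standard normal variable $\mathcal N$, we obtain
\[
\frac{x_0}2\le2\sqrt V\,P(\Lambda\sqrt V)+2x_0\,\E\big((1+\mathcal N)^2;\mathcal N>\Lambda\big).
\]
Fix $\Lambda$ so that the last term is at most $x_0/4$. Then $P(z)\ge x_0/(8\sqrt V)$ for all $z\ge\Lambda\sqrt V$.

For large $r$, the interval $[V-r-1,V-r]$ lies in $[\Lambda\sqrt V,3\Lambda\sqrt V]$, where the density of $-\tilde b_V$ is at least $C^{-1}V^{-1/2}$. Hence $\tilde\Prob(\mcE)\ge C^{-1}r^{-1}$. It remains to note that
\[
\Prob(\mcE)=\tilde\E(\e^{-b_V+V/2};\mcE)\ge\e^{V/2-r-1}\,\tilde\Prob(\mcE).
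\]

\emph{Upper bound.} We may assume $\sigma>\theta$, so that $z=x_0-\gamma(\theta)-\tilde b_\theta>0$. The change of measure gives
\[
\Prob(\mcE\mid\mathscr B_\theta)\le\e^{V/2-r}\,\e^{b_\theta-\theta/2}\,\tilde\Prob(\mcE\mid\mathscr B_\theta),\qquad
\e^{b_\theta-\theta/2}=\frac{\e^{x_0-z}\,\e^{\theta/2}}{(1+\theta)^3}.
\]
On $\mcE$, the process $\tilde b_{\theta+\cdot}-\tilde b_\theta$ stays below $z$ up to time $V-\theta$ and ends in a prescribed interval of length one. By the reflection principle, the density at time $u$ of Brownian motion killed at $z$ is at most $Cz/u$. Therefore
\[
\tilde\Prob(\mcE\mid\mathscr B_\theta)\le\frac{C(1+z)}{1+V-\theta}\le\frac{C(1+z)(1+\theta)}{1+V}.
\]
Since $(1+z)\e^{-z}\le1$ and $V\ge r$, the proof is complete.
\end{proof}

\section{An interior estimate}

\begin{proposition}\label{prop:B}
Let $\phi\in D(\ea)$ and $u=X_n(\cdot,\phi)$. Let $I$ be an interval of length $l$ whose concentric triple $3I$ is compactly contained in an open edge. Then, for all $t\le T$,
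\[
\int_I\big(u^2+l^2(u')^2\big)(t)\,dx\le C\int_{3I}\big(\phi^2+l^2(\phi')^2\big)\,dx+\frac C{l^2}\int_{(t-l^2)^+}^t\int_{3I}(1+u^2)\,dx\,ds.
\]
The constant does not depend on $n$, $\phi$, $I$, $t$ or the path.
\end{proposition}

\begin{proof}
Let $\psi$ be smooth and compactly supported in an open edge. Then $\psi u$ is not affected by the vertex terms, and
\[
(\partial_t-A)(\psi u)=-2(c\psi'u)'+(c\psi')'u-\psi f_n(u).
\]
The right-hand side lies in $L^2(0,T;D(\ea)^*)$, so $u$ is locally in $L^2(0,T;H^1)$. As $\psi$ is arbitrary, the right-hand side then lies in $L^2(G_T)$. Hence $\psi u\in H^1(0,T;L^2)\cap L^2(0,T;H^2)$, which justifies the computations below.

Now let $0\le\psi\le1$ depend on time as well, with $|\psi'|^2+|\partial_t\psi|\le Cl^{-2}$. Test the equation $\dot u=(cu')'-pu-f_n(u)$ with $\psi^2u$. Since $-f_n(u)u\le-f_n(0)u\le C(1+u^2)$, Young's inequality gives
\[
\frac d{dt}\int\psi^2u^2+c_0\int\psi^2(u')^2\le\frac C{l^2}\int_{\{\psi>0\}}(1+u^2).
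\]
Next test with $-(\psi^2cu')'$. The nonlinearity contributes $-\int\psi^2cf_n'(u)(u')^2\le0$. The terms containing $(cu')'$ linearly are absorbed by $-\int\psi^2((cu')')^2$. Hence
\[
\frac d{dt}\int\psi^2c\,(u')^2\le\frac C{l^2}\int_{\{\psi>0\}}(u')^2+C\int\psi^2u^2.
\]
In the first inequality take $\psi$ equal to $1$ on $[t-\frac12l^2,t]\times2I$ and vanishing outside $3I$ and before time $t-l^2$. In the second take $\psi$ equal to $1$ on $\{t\}\times I$ and vanishing outside $2I$ and before time $t-\frac12l^2$. Integrating both over $[0,t]$ and combining them proves the claim.
\end{proof}

\end{document}
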